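\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\hd}[1]{\par\medskip\textsl{#1}}

\begin{document}
\begin{center}
\textbf{\Large Generalized Hamming Weights of Irreducible Cyclic Codes and Character Sums below the Square-Root Barrier}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}-The generalized Hamming weights (GHWs) of a $q$-ary irreducible cyclic code of dimension $k$ are governed by multiplicative character sums over subspaces of $\F_{q^k}$. The Gauss sum estimate for these sums is trivial in dimension at most $k/2$. We prove a nontrivial estimate for every fixed $q$, including $q=2$, and every affine subspace whose dimension exceeds by $\varepsilon k$ that of the largest subfield on which the character is trivial. Thus the largest subspace whose nonzero elements lie in a given multiplicative subgroup has, up to $o(k)$, the dimension of the largest such subfield. For every irreducible cyclic code this determines, apart from $o(k)$ indices, which GHWs take the value predicted by subfields.

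\noindent\textbf{keywords}-generalized Hamming weight, irreducible cyclic code, character sum, linearized polynomial.

\section{Introduction}

Let $C$ be a linear $[n,k]_q$ code. The support of a subcode is the set of coordinates at which at least one of its words is nonzero. The $r$-th generalized Hamming weight (GHW) $d_r(C)$ is the least size of the support of an $r$-dimensional subcode, and $d_1(C),\ldots,d_k(C)$ form the weight hierarchy. Wei \cite{Wei} showed that these numbers measure what an eavesdropper can learn on the wire-tap channel of type II. They have since been studied for many families of codes (see \cite{TV}).

Suppose that $C$ is irreducible cyclic. Put $Q=q^k$, $Q-1=en$ and $e'=\gcd(e,\frac{Q-1}{q-1})$, and let $D$ be the subgroup of index $e'$ in $\F_Q^*$. Yang, Li, Feng and Lin \cite[Theorem 3.1]{YLFL} proved that
\begin{equation}\label{YL}
d_r(C)=n-\frac{e'}{e}\max\{|H\cap D|:\ H\subseteq\F_Q \text{ an $\F_q$-subspace},\ \dim H=k-r\}.
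\end{equation}
They found the whole hierarchy for $e'\le2$ and in part of the semiprimitive case, extending binary results of Helleseth and Kumar \cite{HK}. In these cases the maximum comes from a subfield. They also raised the problem of the extreme values of $|H\cap D|$, and of character sums over $H$, when no subfield is available. This is open even for binary semiprimitive codes (see \cite{Li}).

The obstacle is the square-root barrier. For a nontrivial multiplicative character $\chi$, Gauss sums give $|\sum_{x\in H}\chi(x)|\le q^{k/2}$, which says nothing if $\dim H\le k/2$. When $q$ is large compared with $k$, Weil's theorem gives estimates in smaller dimension \cite{DG,Reis}. For small $q$ and arbitrary $H$, improving the bound is regarded as a hard problem \cite{GR}. The most basic question is how large a subspace of $D\cup\{0\}$ can be. This is the subspace case of the clique problem for generalized Paley graphs. Yip \cite{Yip} showed that a maximal subfield clique cannot be extended, but this does not exclude much larger subspaces elsewhere.

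In this paper we answer that question up to $o(k)$ for every fixed $q$. Let $m(\chi)$ be the degree over $\F_q$ of the largest subfield on which $\chi$ is trivial. Theorem 3.1 states that for $\varepsilon>0$ and large $k$, every affine subspace $H$ with $\dim H\ge m(\chi)+\varepsilon k$ satisfies
$$\Big|\sum_{x\in H}\chi(x)\Big|\le(1-k^{-B})|H|,\qquad B=B(q,\varepsilon).$$
The saving is small, but it holds at every positive rate $\dim H/k$, uniformly in $\chi$, and subfields are the only obstruction. For example, when $k$ is a power of $2$, a subspace of cubes in $\F_{2^k}$ has dimension $o(k)$. As far as I know, no such result was available for small $q$.

The proof starts from a simple observation. If $\chi$ is constant on $H$, then it is also constant on the image of $H$ under the polynomial $\prod_{u\in W}(x+u)$, for every subspace $W$ parallel to $H$. This produces a very large family of subspaces on which $\chi$ is constant. We show that the family spreads out until it fills a twisted copy of a subfield, possibly $\F_Q$ itself, and then apply Weil's theorem in that subfield. The plan of amplifying one bad set and then using Weil's theorem goes back to Burgess \cite{Bur}. Subspace polynomials were used in a different way by Ben-Sasson and Kopparty \cite{BK} to study additive characters on subspaces. We rely on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}, and on arguments of Haramaty and Shpilka \cite{HS} and Lampert \cite{Lam} about maps of low rank.

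Section 2 collects the tools. Section 3 proves the character sum estimate, and Section 4 applies it to $d_r(C)$. Section 5 contains closing remarks.

\section{Preliminaries}

Subspaces and dimensions are over $\F_q$ unless stated otherwise. Logarithms and entropies are to the base $q$. We put $\chi(0)=0$.

\subsection{Linearized polynomials}

Let $\cL_d$ be the set of polynomials $f=\sum_{j=0}^df_jx^{q^j}$ with $f_j\in\F_Q$. It has dimension $(d+1)k$, and its members define $\F_q$-linear maps of $\F_Q$. We write $\deg_qf$ for the largest $j$ with $f_j\ne0$. The notation $fg$ means composition, so $\deg_q$ is additive. Put $\tau=x^q$. For $i\in\mathbb Z$, let $f^{(i)}$ be obtained by applying the $i$-th power of the $q$-Frobenius map to the coefficients of $f$. Then $f(x)^{q^i}=f^{(i)}(x^{q^i})$ on $\F_Q$.

\hd{Lemma 2.1:} (1) The kernel of a nonzero $f\in\cL_d$ has dimension at most $d$.

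(2) If $A\subseteq\F_Q$ is a subspace of dimension $a$, then $\prod_{u\in A}(x-u)$ lies in $\cL_a$, and its coefficients of $x$ and $x^{q^a}$ are nonzero.

(3) For nonzero $f\in\cL_d$ and $f'\in\cL_{d'}$ there are nonzero $u\in\cL_{d'}$ and $u'\in\cL_d$ with $uf=u'f'$.

\hd{Proof:} For (1) and (2) see \cite[Chapter 3]{LN}. In (3), the map $(u,u')\mapsto uf-u'f'$ is $\F_Q$-linear from dimension $d+d'+2$ to dimension $d+d'+1$. In a nonzero element of its kernel, neither entry is zero. \qed

\medskip
For a tuple $Y=(y_1,\ldots,y_w)\in\F_Q^w$ put
$$R_Y(x)=\prod_{c\in\F_q^w}(x+c_1y_1+\cdots+c_wy_w).$$
This is a $q$-power of a polynomial as in (2), so it is a monic element of $\cL_w$. Grouping the factors gives, for two tuples $Y_1,Y_2$,
\begin{equation}\label{comp}
R_{(Y_1,Y_2)}=R_{R_{Y_1}(Y_2)}\,R_{Y_1},
\end{equation}
where a map is applied to a tuple entry by entry.

\subsection{Character sums}

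\hd{Lemma 2.2:} (Weil, see \cite[Section 2]{Wan}) Let $K$ be a finite field and $\lambda$ a nontrivial Dirichlet character modulo $M\in K[x]$. Then
$$\Big|\sum_{u\in K}\lambda(x-u)\Big|\le(\deg M-1)\sqrt{|K|}.$$

\hd{Lemma 2.3:} Let $\F_q\subseteq K\subseteq\F_Q$ be a subfield, $\nu=[\F_Q:K]$ and $T=\lceil\frac12\log_2|K|\rceil$. Let $\chi$ be a multiplicative character of $\F_Q$ that is nontrivial on $K^*$. Let $0\ne\psi\in\cL_d$, let $S\subseteq\F_Q$ have at least $\nu T$ elements, and let $\zeta\in\mathbb C$, $|\zeta|=1$. Then at most $3\nu Tq^d|K|^{3/4}$ elements $u\in K$ satisfy
\begin{equation}\label{good}
|\chi(\psi(u)+z)-\zeta|\le\tfrac12\quad\text{for all }z\in S.
\end{equation}

\hd{Proof:} We may assume $\deg_q\psi=d$. For $z\in S$ let $M_z$ be the product of the monic irreducible polynomials of $K[x]$ that share a root with $\psi+z$. It divides the norm of $\psi+z$, so $\deg M_z\le\nu q^d$. For $G\in K[x]$ put
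$$\lambda_z(G)=\chi\Big(\prod_\xi G(\xi)\Big),$$
where $\xi$ runs over the $q^d$ roots of $\psi+z$, with multiplicity. This is a Dirichlet character modulo $M_z$. Moreover, $\lambda_z(x-u)$ equals $\chi(\psi(u)+z)$ times a constant of modulus one. On constants $a\in K^*$ we have $\lambda_z(a)=\chi(a)^{q^d}$, so $\lambda_z$ is nontrivial. By the Chinese remainder theorem it has a nontrivial component modulo some irreducible factor $\pi_z$ of $M_z$.

An irreducible polynomial of $K[x]$ has at most $\nu$ irreducible factors over $\F_Q$, and the polynomials $\psi+z$ are pairwise coprime. It therefore divides at most $\nu$ of the $M_z$. So we can choose $z_1,\ldots,z_T\in S$ in turn with $\pi_{z_j}\nmid M_{z_l}$ whenever $j<l$. Let $\sigma\in\{0,\pm1\}^T$ be nonzero, with first nonzero entry $\sigma_j$. Then $\prod_{\sigma_l\ne0}\lambda_{z_l}^{\sigma_l}$ has a nontrivial component modulo $\pi_{z_j}$, and its modulus has degree at most $\nu Tq^d$. Expanding the product below and using Lemma 2.2, we get
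$$\sum_{u\in K}\prod_{j=1}^T\Big(1+\operatorname{Re}\big(\bar\zeta\chi(\psi(u)+z_j)\big)\Big)\le|K|+2^T\nu Tq^d\sqrt{|K|}\le3\nu Tq^d|K|.$$
All terms on the left are nonnegative. Each $u$ satisfying (\ref{good}) contributes at least $(3/2)^T\ge|K|^{1/4}$. \qed

\subsection{Entropy and rank}

We write $\Ent$ for Shannon entropy. We use the chain rule and the fact that conditioning does not increase entropy. We also use submodularity: if each of $U_1,U_2$ determines $U_0$, then $\Ent(U_0)+\Ent(U_1,U_2)\le\Ent(U_1)+\Ent(U_2)$.

For independent $X,Y$ in an abelian group, the Ruzsa distance is
$$d[X;Y]=\Ent(X-Y)-\tfrac12\Ent(X)-\tfrac12\Ent(Y).$$
Put $\Delta(X)=d[X;X']$, where $X'$ is an independent copy of $X$. The polynomial Freiman--Ruzsa theorem \cite[Theorem 1.3]{GGMT} states that if the group has exponent $p$, then the uniform variable $U$ on some subgroup satisfies $d[X;U]=O(p^3\Delta(X))$, with an absolute implied constant.

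\hd{Lemma 2.4:} There is a constant $c_q$ with the following property. If the distribution of $X\in\F_Q$ is invariant under multiplication by $\F_q^*$, then some subspace $A$ satisfies
$$\Ent(X\bmod A)+|\dim A-\Ent(X)|\le c_q\Delta(X).$$

\hd{Proof:} Let $A^*$ be the additive subgroup given by the theorem, and let $\delta=d[X;U]$. Then
$$\delta=\Ent(X\bmod A^*)+\tfrac12\big(\log|A^*|-\Ent(X)\big),\qquad\Ent(X)\le\Ent(X\bmod A^*)+\log|A^*|.$$
Hence $\Ent(X\bmod A^*)\le2\delta$ and $\log|A^*|\le\Ent(X)+2\delta$. The subspace $A=\bigcap_{a\in\F_q^*}aA^*$ has $\Ent(X\bmod A)\le2(q-1)\delta$ by invariance. It follows that $\Ent(X)-2(q-1)\delta\le\dim A\le\Ent(X)+2\delta$. \qed

\hd{Lemma 2.5:} (\cite{HS}, see also \cite{Lam}) Let $\cT$ be a linear space of linear maps $A\to U$ with maximum rank $\rho$. Then there are subspaces $A_0\subseteq A$ of codimension at most $2\rho$ and $U_0\subseteq U$ of dimension at most $2\rho$ such that every member of $\cT$ maps $A_0$ into $U_0$.

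\hd{Proof:} Let $M\in\cT$ have rank $\rho>0$. Suppose that $M'\in\cT$ induces a map $\ker M\to U/\operatorname{im}M$ of rank $\rho'$. In suitable bases, $M$ and $M'$ have corresponding submatrices
$$\begin{pmatrix}I_\rho&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}M_{11}&M_{12}\\M_{21}&I_{\rho'}\end{pmatrix}.$$
With $N=M_{11}-M_{12}M_{21}$ we obtain
$$2\rho\ge\rk M'+\rk(M+M')\ge2\rho'+\rk N+\rk(N+I_\rho)\ge2\rho'+\rho.$$
So the induced maps have rank at most $\rho/2$. Apply induction to them. \qed

\hd{Lemma 2.6:} Let $\xi\ge0$ and $\eta\ge-2$ be random variables on a finite probability space, with $\E\xi\le\delta^2$ and $\E\eta\le\delta$, where $0<\delta\le1$. Then some outcome of positive probability has $\xi\le4\delta$ and $\eta\le2\delta$.

\hd{Proof:} Take an outcome with $\eta+\xi/\delta\le2\delta$. \qed

\section{General Results}

The following notation is used in this section.
\begin{itemize}
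\item[(A)] $q$ is a fixed prime power, $Q=q^k$, and $\chi$ is a multiplicative character of $\F_Q$.
\item[(B)] $m(\chi)$ is the largest divisor $m$ of $k$ such that $\chi$ is trivial on $\F_{q^m}^*$. If there is none, then $m(\chi)=0$.
\item[(C)] The symbol $o(\cdot)$ refers to a sequence of instances along which $k\to\infty$, while $q$ and $\varepsilon$ stay fixed. All assertions are for sufficiently large $k$ in the sequence.
\end{itemize}

\hd{Theorem 3.1:} For every prime power $q$ and every $\varepsilon>0$ there are constants $B$ and $k_0$ with the following property. Let $k\ge k_0$, let $\chi$ be a multiplicative character of $\F_{q^k}$, and let $H\subseteq\F_{q^k}$ be an affine $\F_q$-subspace with $\dim H\ge m(\chi)+\varepsilon k$. Then
\begin{equation}\label{main}
\Big|\sum_{x\in H}\chi(x)\Big|\le(1-k^{-B})|H|.
\end{equation}

The term $m(\chi)$ is necessary, since the sum over $\F_{q^{m(\chi)}}$ is $|H|-1$ when $m(\chi)\geq1$.

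We prepare the proof with two lemmas. The first says that if nearly as many linearized polynomials as possible map a subspace into one of about the same dimension, then that subspace is nearly a twisted subfield. For $w=0$ it is related to the linear Kneser theorem of \cite{HLX}.

\hd{Lemma 3.2:} Let $w=o(k)$. Let $A_0,A_1\subseteq\F_Q$ be subspaces with $a=\dim A_0\ge\varepsilon k$ and $\dim A_1\le a+o(k)$. Suppose that $\cT\subseteq\cL_w$ is a subspace whose members map $A_0$ into $A_1$, and that
$$\dim\cT\ge(w+1)(a-o(k)).$$
Then there are a subfield $K=\F_{q^m}$ of $\F_Q$ and a nonzero linearized polynomial $\psi$ such that
$$m=a+o(k),\qquad\deg_q\psi=o(k),\qquad\dim(A_0+\psi(K))\le m+o(k).$$

\hd{Proof:} (1). \emph{A relation on $A_0$.} Put $a_1=\dim A_1$. Since $\cT\ne0$, we have $a_1\ge a-w$, so $a_1=a+o(k)$. Choose a positive integer $L=o(k)$ with $\dim\cT>(w+1)(a_1-L)$. Let $(R_b)$ be a basis of $\cT$. For coefficients $\mu_b\in\F_Q$ and $j\in\mathbb Z$ put
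$$S_j=\sum_b\mu_bR_b^{(j)}\in\cL_w,\qquad s_j(x)=S_j(x^{q^j})=\sum_b\mu_bR_b(x)^{q^j}\quad(x\in A_0).$$
The conditions $S_j=0$ for $L\le j<a_1$ are $(w+1)(a_1-L)$ linear equations over $\F_Q$. They therefore have a solution $(\mu_b)\ne0$.

The map $\F_Q\otimes_{\F_q}\F_Q\to\F_Q^k$ given by $\mu\otimes r\mapsto(\mu r^{q^j})_{0\le j<k}$ is injective. Applying it to each coefficient of $\sum_b\mu_b\otimes R_b\ne0$ shows that some $S_j$ is nonzero. As $a>w$, the corresponding function $s_j$ is nonzero.

Let $\sum_{l=0}^{a_1}\gamma_lx^{q^l}$ be the polynomial of Lemma 2.1(2) for $A_1$. Since $R_b(A_0)\subseteq A_1$, we have
$$\sum_{l=0}^{a_1}\gamma_l^{q^j}s_{j+l}=0\quad(j\in\mathbb Z),\qquad\gamma_0\gamma_{a_1}\ne0.$$
Thus any $a_1$ consecutive functions $s_j$ span all the others over $\F_Q$. In particular $s_L,\ldots,s_{L+a_1-1}$ are not all zero, so $s_i\ne0$ for some $a_1\le i<a_1+L$. This $s_i$ is a combination of $s_0,\ldots,s_{a_1-1}$, hence of $s_0,\ldots,s_{L-1}$. We obtain nonzero $f\in\cL_{L+w}$ and $g=S_i\in\cL_w$ with
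\begin{equation}\label{link}
f(x)=g(x^{q^i})\quad\text{for all }x\in A_0.
\end{equation}

(2). \emph{The subfield.} Call a relation (\ref{link}) a \emph{link} of length $i$ and size $d$ if $f,g\in\cL_d$ are nonzero and $\deg_qf=\deg_qg$. The length matters only modulo $k$.

In the relation just found, put $j=\deg_qg-\deg_qf$. Replace $(f,g,i)$ by $(\tau^jf,g^{(j)},i+j)$ if $j>0$, and by $(f,g\tau^{-j},i+j)$ if $j<0$. This gives a link of size $o(k)$ whose length, again called $i$, is $a+o(k)$. Links have three properties.

First, they can be reversed: $(g^{(-i)},f^{(-i)})$ is a link of length $-i$.

Second, they can be added. Let $(f,g)$ and $(f',g')$ have lengths $i,i'$ and sizes $d,d'$. By Lemma 2.1(3), choose nonzero $u\in\cL_{d'}$ and $u'\in\cL_d$ with $ug=u'f'^{(i)}$. On $A_0$ we have
$$uf(x)=u'f'^{(i)}(x^{q^i})=u'g'^{(i)}(x^{q^{i+i'}}).$$
The two outer polynomials have the same $q$-degree, so they form a link of length $i+i'$ and size $d+d'$.

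Third, a link of length $j>0$ and size $d$ has $j+d\ge a$. Indeed, $f-g\tau^j$ is a nonzero member of $\cL_{j+d}$ that vanishes on $A_0$.

Let $T=\lceil2/\varepsilon\rceil$. By the pigeonhole principle, $ti\equiv j\pmod k$ for some $1\le t\le T$ and $|j|\le k/(T+1)<a/2$. There is then a link of length $|j|$ and size $o(k)$, so $j=0$. Hence $i$ has order at most $T$ in $\mathbb Z/k\mathbb Z$, and $m=\gcd(i,k)$ is congruent to $t'i$ for some $1\le t'\le T$. We obtain a link $(f,g)$ of length $m$ and size $d=o(k)$. Now $a-d\le m\le i$, so $m=a+o(k)$. Put $K=\F_{q^m}$.

(3). \emph{The polynomial $\psi$.} Let $\Xi=f-g\tau^m$, and let $N$ be its kernel in $\F_Q$. Then $A_0\subseteq N$ and $\dim N\le m+d$, and the image of $\Xi$ has dimension at most $k-a$. Put $\Lambda=\lceil d/\varepsilon\rceil=o(k)$, and choose $\Lambda+d+1$ linearly independent elements $u_j\in K$. The equations $\Xi(\psi(u_j))=0$ impose at most
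$$(\Lambda+d+1)(k-a)<(\Lambda+1)k$$
linear conditions on $\psi\in\cL_\Lambda$. So they have a solution $\psi\ne0$. On $K$, the map $\Xi\psi$ agrees with $f\psi-g\psi^{(m)}\in\cL_{\Lambda+d}$. This polynomial vanishes at all the $u_j$, so it is zero. Hence $A_0+\psi(K)\subseteq N$. \qed

\medskip
The second lemma turns approximate inclusions into exact ones. Its proof adapts an argument of Lampert \cite{Lam}. For subspaces $A,A'$ and $S\in\cL_w$, let $\rho(S)$ be the rank of the map $A\to\F_Q/A'$ induced by $S$.

\hd{Lemma 3.3:} Let $w\ge1$, and let $R$ be a random element of $\cL_w$ with $\E\rho(R)=o(k)$. Then there are subspaces $\cT\subseteq\cL_w$, $A_0\subseteq A$ and $A_1\supseteq A'$ such that the members of $\cT$ map $A_0$ into $A_1$, and
$$\dim\cT\ge\Ent(R)-o(wk),\qquad\dim(A/A_0)=o(k),\qquad\dim(A_1/A')=o(k).$$

\hd{Proof:} Choose $0<\delta\le1$ with $\delta=o(1)$ and $\E\rho(R)\le\delta^2k$. Put $t=\lceil w/\delta\rceil$ and
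$$\Omega=\{(S,y)\in\cL_w\times A^t:\ S(y_j)\in A'\text{ for all }j\}.$$
A given $S$ occurs in $q^{t(\dim A-\rho(S))}$ pairs. Taking $S=R$ and then $y$ uniformly among these pairs gives a distribution on $\Omega$. Its entropy shows that
$$\log|\Omega|\ge\Ent(R)+t\dim A-2\delta wk.$$
Now let $(S,y)$ be uniform on $\Omega$. Given $y$, the polynomial $S$ is uniform on a subspace $\cT_y$. The chain rule gives
$$\log|\Omega|=\Ent(S)+t\dim A-t\,\E\rho(S)=\Ent(y)+\E\dim\cT_y.$$
Since $\Ent(S)\le2wk$ and $\Ent(y)\le t\dim A$, it follows that
$$\E\rho(S)\le4\delta k,\qquad\E\dim\cT_y\ge\Ent(R)-2\delta wk.$$
Apply Lemma 2.6 to $\xi=\E(\rho(S)\mid y)/k$ and $\eta=(\Ent(R)-\dim\cT_y)/(wk)$. It gives a space $\cT=\cT_y$ of the required dimension on which $\rho$ has mean $o(k)$. For $S_0\in\cT$, averaging $\rho(S_0)\le\rho(S_0+S)+\rho(S)$ over $S\in\cT$ shows that $\rho(S_0)$ is at most twice this mean. Lemma 2.5 finishes the proof. \qed

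\hd{Proof of Theorem 3.1:} Suppose that the theorem fails for some $q$ and $\varepsilon$. Then there is a sequence of counterexamples to (\ref{main}) with $k\to\infty$, $B\to\infty$ and $B\le\log k$. Write $H=y+V$, where $V$ is a subspace and $\dim V\ge m(\chi)+\varepsilon k$.

\medskip
(1). \emph{Random quotients of $V$.} Let $v,v_1,v_2,\ldots$ be independent and uniform on $V$. Put $P_i=R_{(v_1,\ldots,v_i)}$, with $P_0=x$, and
$$X_i=P_i(v),\qquad Z_{i,s}=\big(P_i(y),P_i(v_{i+1}),\ldots,P_i(v_{i+s})\big),\qquad h(i,s)=\Ent(X_i\mid Z_{i,s}).$$
Clearly $0\le h(i,s+1)\le h(i,s)\le k$. Given all the $v_j$, the variable $X_i$ is uniform on $P_i(V)$. So for every value $z$,
\begin{equation}\label{low}
\Ent(X_i\mid Z_{i,s}=z)\ge\dim V-i.
\end{equation}
For given $i,s,w$ we write
$$X=X_i,\qquad Y=\big(P_i(v_{i+1}),\ldots,P_i(v_{i+w})\big),\qquad R=R_Y,$$
$$Z=\big(P_i(y),P_i(v_{i+w+1}),\ldots,P_i(v_{i+w+s})\big),\qquad X'=R(X),\qquad Z'=R(Z).$$
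By symmetry, $(X,Z)$ is distributed as $(X_i,Z_{i,s})$. By (\ref{comp}), $(X',Z')=(X_{i+w},Z_{i+w,s})$. The pair $(Y,Z)$ is a reordering of $Z_{i,s+w}$, and it determines $R$ and $Z'$. As the kernel of $R$ has dimension at most $w$,
\begin{equation}\label{step}
h(i+w,s)\ge\Ent(X'\mid Y,Z)\ge h(i,s+w)-w.
\end{equation}

We also need the following form of the entropic Balog--Szemer\'edi--Gowers inequality (compare \cite{Tao}). For $s\ge1$,
\begin{equation}\label{bsg}
\E_z\,\Delta(X_i\mid Z_{i,s}=z)\le3\big(h(i,s-1)-h(i,s)\big).
\end{equation}
To prove it, write $Z_{i,s}=(J,W)$ with $J=Z_{i,s-1}$. Let $U_1,U_2$ be copies of $X_i$ that are conditionally independent given $(J,W)$. Each of $W,U_1,U_2,U_1+W,U_2+W$ has conditional entropy $h(i,s-1)$ given $J$, because $v+v_{i+s}$ is again uniform on $V$. Each of the pairs $(U_1,U_2)$ and $(U_1+W,U_2+W)$ determines $U_1-U_2$. Submodularity therefore gives
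$$\Ent(U_1-U_2\mid J)+\Ent(U_1,U_2,W\mid J)\le4h(i,s-1).$$
The second term equals $h(i,s-1)+2h(i,s)$. Hence $\Ent(U_1-U_2\mid J,W)\le3h(i,s-1)-2h(i,s)$, which is (\ref{bsg}).

\medskip
(2). \emph{Choice of $i$, $s$ and $w$.} Put $s_0=\lceil3\log k\rceil$. Let the integer $\ell\ge3$ tend to infinity so slowly that $(\ell+1)\ell^\ell s_0\le\frac13B\log k$. Put $s_j=\ell^js_0$ and $I=\ell s_\ell$, and let $\bar h(s)$ be the average of $h(i,s)$ over $0\le i<I$. Since $\bar h$ is nonincreasing with values in $[0,k]$, some $0\le j<\ell$ has $\bar h(s_j)-\bar h(s_{j+1})\le k/\ell$. Take $s=s_j+1$ and $w=s_{j+1}-s$. The quantities
$$h(i,s-1)-h(i,s+w)\quad\text{and}\quad h(i+w,s-1)-h(i,s+w)+w$$
are nonnegative, the second by (\ref{step}). The first has average at most $k/\ell$ over $0\le i<I$. By telescoping, the second has average at most $k/\ell+wk/I+w$. Both averages are $o(k)$, so we can fix $i<I$ for which both quantities are $o(k)$. Our parameters satisfy
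\begin{equation}\label{par}
q^s\ge k^3,\qquad s=o(w),\qquad i+s+w\le\tfrac13B\log k=o(k).
\end{equation}
Put $h=h(i,s)$. By monotonicity and (\ref{step}), all the numbers
\begin{equation}\label{flat}
h(i,t)\ \ (s-1\le t\le s+w),\qquad h(i+w,s-1),\qquad h(i+w,s)
\end{equation}
equal $h+o(k)$, uniformly in $t$.

\medskip
(3). \emph{Two subspaces and many maps between them.} The conditional distributions of $X$ given $Z$, and of $X'$ given $Z'$, are invariant under $\F_q^*$. By (\ref{bsg}), (\ref{flat}) and Lemma 2.4, there is a subspace $A$, depending only on the value $z$ of $Z$, such that
\begin{equation}\label{pfr}
\Ent(X\bmod A\mid Z)=o(k),\qquad\E_z\big|\dim A-\Ent(X\mid Z=z)\big|=o(k).
\end{equation}
There is likewise a subspace $A'$, depending only on $Z'$, with the same properties for $(X',Z')$. In particular, $\E\dim A$ and $\E\dim A'$ both equal $h+o(k)$.

Define $\rho(R)$ with respect to $A$ and $A'$, so that $A\cap R^{-1}(A')$ has dimension $\dim A-\rho(R)$. Once $Y$, $Z$, $X\bmod A$ and $X'\bmod A'$ are known, $X$ lies in a known coset of this intersection. Hence
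$$h(i,s+w)=\Ent(X\mid Y,Z)\le o(k)+\E\dim A-\E\rho(R).$$
Also, $R$ maps the intersection into $A'$, so $\dim A'-\dim A+\rho(R)+w\ge0$ for every outcome. These two inequalities give, in turn,
\begin{equation}\label{rank}
\E\rho(R)=o(k),\qquad\E|\dim A'-\dim A|=o(k).
\end{equation}

By the chain rule and symmetry, $\Ent(Y\mid Z)=\sum_{t=s}^{s+w-1}h(i,t)$. Each entry of $Y$ is a root of $R$, so $\Ent(Y\mid R)\le w^2$. Finally, $\Ent(Z')\le(s+1)k$. Using (\ref{par}) and (\ref{flat}) we get
\begin{equation}\label{many}
\Ent(R\mid Z,Z')\ge\Ent(Y\mid Z)-w^2-(s+1)k\ge wh-o(wk).
\end{equation}

\medskip
(4). \emph{Use of the character.} Since (\ref{main}) fails, there is $\zeta$ with $|\zeta|=1$ such that the mean of $|\chi(x)-\zeta|^2$ over $H$ is at most $2k^{-B}$. Write $Z=(z_0,z_1,\ldots,z_s)$. For fixed $c\in\F_q^s$, the element
$$X+z_0+\sum_jc_jz_j=P_i\Big(y+v+\sum_jc_jv_{i+w+j}\Big)$$
is a product of $q^i$ factors, each uniformly distributed on $H$. Therefore
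\begin{equation}\label{near}
\Big|\chi\Big(X+z_0+\sum_jc_jz_j\Big)-\zeta^{q^i}\Big|
\end{equation}
has expectation at most $q^i\sqrt2\,k^{-B/2}$. Let $\mathcal E$ be the event that $z_1,\ldots,z_s$ are linearly dependent, or that (\ref{near}) exceeds $1/2$ for some $c$. This event depends only on $(X,Z)$. By Markov's inequality and (\ref{par}),
\begin{equation}\label{bad}
\Prob(\mathcal E)\le q^{s+i-\dim V}+3q^{i+s}k^{-B/2}=o(1).
\end{equation}

\medskip
(5). \emph{The contradiction.} A value $(z,z')$ of $(Z,Z')$ determines $A$ and $A'$. Consider the nonnegative quantities
\begin{equation}\label{five}
\begin{gathered}
\Ent(X\bmod A\mid z),\qquad|\dim A-\Ent(X\mid z)|,\qquad|\dim A'-\dim A|,\\
\E(\rho(R)\mid z,z'),\qquad k\,\Prob(\mathcal E\mid z).
\end{gathered}
\end{equation}
Let $\xi$ be their sum divided by $k$, and let $\eta=(w\dim A-\Ent(R\mid z,z'))/(wk)\ge-2$. By (\ref{pfr}), (\ref{rank}), (\ref{many}) and (\ref{bad}), we have $\E\xi=o(1)$ and $\E\eta\le o(1)$. Using Lemma 2.6, fix $(z,z')$ such that all the quantities (\ref{five}) are $o(k)$ and
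$$\Ent(R\mid z,z')\ge w\dim A-o(wk).$$
By (\ref{low}), $\dim A\ge\dim V-o(k)$.

Apply Lemma 3.3 to the conditional distribution of $R$ given $(z,z')$. Since $w\to\infty$, the resulting spaces satisfy the hypotheses of Lemma 3.2, with $\varepsilon/2$ in place of $\varepsilon$. We obtain a subfield $K=\F_{q^m}$ and $\psi\ne0$ with
$$m=\dim A+o(k),\qquad\deg_q\psi=o(k),\qquad\dim(A+\psi(K))\le m+o(k).$$
As $\dim\psi(K)\ge m-o(k)$, it follows that
\begin{equation}\label{end}
\Ent(X\mid z)=m+o(k),\qquad\Ent(X\bmod\psi(K)\mid z)=o(k).
\end{equation}
Moreover, $m\ge\dim V-o(k)\ge m(\chi)+\varepsilon k/2$. Thus $\chi$ is nontrivial on $K^*$.

Since $\Prob(\mathcal E\mid z)<1$, the elements $z_1,\ldots,z_s$ are linearly independent. Their span has at least $k^3$ elements, which exceeds the number $\nu T$ in Lemma 2.3. For $b\in\F_Q$, apply that lemma to the translate of this span by $b+z_0$, with $\zeta^{q^i}$ in place of $\zeta$. It shows that, outside $\mathcal E$, the variable $X$ takes at most $q^{3m/4+o(k)}$ values in the coset $b+\psi(K)$, uniformly in $b$. Conditioning on the coset and on whether $\mathcal E$ occurs, we obtain
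$$\Ent(X\mid z)\le\Ent(X\bmod\psi(K)\mid z)+1+k\,\Prob(\mathcal E\mid z)+\tfrac34m+o(k)=\tfrac34m+o(k).$$
This contradicts (\ref{end}), because $m\ge\varepsilon k/2$. \qed

\section{Further Results on $d_r(C)$}

Let $n$ be prime to $q$, let $k$ be the order of $q$ modulo $n$, and write $Q-1=en$. Let $\theta$ generate $\F_Q^*$ and put $\alpha=\theta^e$. The irreducible cyclic $[n,k]_q$ code $C$ consists of the words
$$c(\beta)=\big(\operatorname{Tr}_{\F_Q/\F_q}(\beta\alpha^j)\big)_{0\le j<n}\qquad(\beta\in\F_Q).$$
As in Section 1, $e'=\gcd(e,\frac{Q-1}{q-1})$ and $D=\langle\theta^{e'}\rangle$. Since $D=\F_q^*\langle\alpha\rangle$, the weight of a nonzero word $c(\beta)$ depends only on the coset $\beta D$. Let $\varphi$ be a character with kernel $D$, and put
$$m=m(\varphi)=\max\Big\{d:\ d\mid k,\ \ e'\ \Big|\ \frac{q^k-1}{q^d-1}\Big\}.$$
For $r\ge k-m$, taking $H\subseteq\F_{q^m}$ in (\ref{YL}) gives
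\begin{equation}\label{top}
d_r(C)=n-\frac{e'}{e}(q^{k-r}-1),
\end{equation}
as in \cite[Theorems 3.3 and 3.4]{YLFL}. The right-hand side is a lower bound for every $r$. The next theorem is a converse to this result, together with its counterpart for small $r$.

\hd{Theorem 4.1:} For every $q$ and $\varepsilon>0$ there are constants $B$ and $k_0$ such that every $q$-ary irreducible cyclic code of dimension $k\ge k_0$ has the following properties.
\begin{itemize}
\item[(1)] If $k-r\ge m+\varepsilon k$, then
$$d_r(C)\ge n-\frac{e'}{e}(1-k^{-B})q^{k-r}>n-\frac{e'}{e}(q^{k-r}-1).$$
\item[(2)] Suppose that the minimum weight occurs on only one coset of $D$. Then the bound
$$d_r(C)\ge\frac{q^r-1}{q^r-q^{r-1}}\,d_1(C)$$
is an equality for $1\le r\le m$, and is strict for $r\ge m+\varepsilon k$.
\end{itemize}

\hd{Proof:} (1). For any subspace $H$ we have
$$\operatorname{Re}\sum_{x\in H}\varphi(x)\ge|H\cap D|-|H\setminus D|=2|H\cap D|-|H|.$$
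If $\dim H\ge m+\varepsilon k$, Theorem 3.1 gives $|H\cap D|\le(1-\frac12k^{-B})|H|$. Increase $B$ by one and use (\ref{YL}). The strict inequality holds because $q^{\varepsilon k}>k^B$ for large $k$.

(2). Each coordinate in the support of an $r$-dimensional subcode is nonzero in exactly $q^r-q^{r-1}$ of its words. This proves the bound, with equality precisely when some $r$-dimensional subcode has all its nonzero words of minimum weight. Under the hypothesis, this means that $D\cup\{0\}$ contains an $r$-dimensional subspace. Such a subspace exists for $r\le m$. By the proof of (1), none exists for $r\ge m+\varepsilon k$. \qed

\hd{Corollary 4.2:} Let $\kappa(C)$ be the largest dimension of a subspace of $D\cup\{0\}$. Then (\ref{top}) holds exactly for $r\ge k-\kappa(C)$, and
$$m\le\kappa(C)\le m+o(k)\qquad(k\to\infty),$$
uniformly over all irreducible cyclic codes over a fixed field $\F_q$.

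\hd{Proof:} The first statement follows from (\ref{YL}), and the second from the proof of Theorem 4.1. \qed

\hd{Remark:} Take $q=2$, $e=e'=3$ and $4\mid k$. This is the simplest semiprimitive case left open in \cite{HK,YLFL}. A divisor $d$ of $k$ satisfies $3\mid\frac{2^k-1}{2^d-1}$ exactly when $d$ is odd or $3\mid k/d$. Hence $\kappa(C)=k/3+o(k)$ if $3\mid k$. Otherwise $\kappa(C)=k'+o(k)$, where $k'$ is the odd part of $k$. In particular, $\kappa(C)=o(k)$ when $k$ is a power of $2$, whereas Gauss sums give only $\kappa(C)\le k/2$.

\medskip
Theorem 3.1 is uniform in the character, so it also has a consequence for the whole multiplicative group.

\hd{Corollary 4.3:} Fix $q$ and $\varepsilon>0$, and let $k$ be sufficiently large. Let $k_1$ be the largest proper divisor of $k$. If $H\subseteq\F_{q^k}$ is an affine subspace with $\dim H\ge k_1+\varepsilon k$, then the quotients of nonzero elements of $H$ generate $\F_{q^k}^*$. For large prime $k$, this holds for every affine subspace of dimension at least $\varepsilon k$.

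\hd{Proof:} Otherwise some nontrivial character $\chi$ is constant on $H\setminus\{0\}$, so $|\sum_{x\in H}\chi(x)|\ge|H|-1$. Since $m(\chi)\le k_1$, this contradicts Theorem 3.1. For prime $k$, apply this with $\varepsilon/2$. \qed

\section{Conclusion}

Over every fixed finite field, a multiplicative character can be nearly constant on a subspace of positive rate only if it is trivial on a subfield of about the same dimension or larger. For irreducible cyclic codes this shows that the subfield construction accounts for all but $o(k)$ of the weights given by (\ref{top}). It also gives a lower bound for $d_r(C)$ that is nontrivial in the range $m+\varepsilon k\le k-r\le k/2$, where Gauss sums give essentially no information.

The intermediate weights themselves are not determined here. The saving in (\ref{main}) is only $k^{-B}$, because step (4) of the proof multiplies polynomially many values of $\chi$. An estimate of the form $o(|H|)$ under the same hypothesis would give these weights asymptotically when $e'$ is a fixed prime, and it seems to require a further idea. It would also be interesting to know whether the error $o(k)$ in Corollary 4.2 can be reduced to $O(\log k)$.

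\begin{thebibliography}{99}
\bibitem{BK} E. Ben-Sasson and S. Kopparty, Affine dispersers from subspace polynomials, SIAM J. Comput. 41 (2012), 880--914.
\bibitem{Bur} D. A. Burgess, The distribution of quadratic residues and non-residues, Mathematika 4 (1957), 106--112.
\bibitem{DG} M. DeVos and A. Gabizon, Simple affine extractors using dimension expansion, Proc. IEEE Conf. Computational Complexity, 2010.
\bibitem{GR} J. Godard and L. Reis, Graphs from quadratic forms and vector spaces over finite fields, arXiv:2605.21866.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.
\bibitem{HS} E. Haramaty and A. Shpilka, On the structure of cubic and quartic polynomials, Proc. STOC 2010, 331--340.
\bibitem{HK} T. Helleseth and P. V. Kumar, On the weight hierarchy of the semiprimitive codes, Discrete Math. 152 (1996), 185--190.
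\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, A generalization of an addition theorem of Kneser, J. Number Theory 97 (2002), 1--9.
\bibitem{Lam} A. Lampert, Slice rank and analytic rank for trilinear forms, Discrete Analysis 2025, Paper No. 25.
\bibitem{Li} S. Li, The weight hierarchy of a family of cyclic codes with arbitrary number of nonzeroes, arXiv:1702.01309.
\bibitem{LN} R. Lidl and H. Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.
\bibitem{Reis} L. Reis, Character sums over affine spaces and applications, arXiv:2007.04859.
\bibitem{Tao} T. Tao, Sumset and inverse sumset theory for Shannon entropy, Combin. Probab. Comput. 19 (2010), 603--639.
\bibitem{TV} M. A. Tsfasman and S. G. Vl\u{a}du\c{t}, Geometric approach to higher weights, IEEE Trans. Inform. Theory 41 (1995), 1564--1588.
\bibitem{Wan} D. Wan, Generators and irreducible polynomials over finite fields, Math. Comp. 66 (1997), 1195--1212.
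\bibitem{Wei} V. K. Wei, Generalized Hamming weights for linear codes, IEEE Trans. Inform. Theory 37 (1991), 1412--1418.
\bibitem{YLFL} M. Yang, J. Li, K. Feng and D. Lin, Generalized Hamming weights of irreducible cyclic codes, arXiv:1410.2702.
\bibitem{Yip} C. H. Yip, Maximality of subfields as cliques in Cayley graphs over finite fields, arXiv:2209.00864.
\end{thebibliography}

\end{document}
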